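\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\fA}{\mathfrak A}
\newcommand{\va}{\varphi}
\newcommand{\vr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}

\begin{document}

\title{Attractors of second order evolution equations\\ with state-dependent delay: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chueshov and Rezounenko showed that a class of damped second order equations with state-dependent delay has a smooth compact global attractor of finite fractal dimension. We give a short self-contained proof of their theorem. Dissipativity and quasi-stability both follow from one energy identity and Halanay's inequality, and one computation covers subcritical and critical forces. The argument works for every length of the delay interval. It also gives classical regularity on the attractor without extra hypotheses, and a generalized exponential attractor.
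\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Chueshov and Rezounenko \cite{CR} on the long-time behaviour of the equation
\begin{equation}\label{eq}
\ddot u(t)+k\dot u(t)+Au(t)+F(u(t))+M(u_t)=0,\quad t>0,
\end{equation}
in a Hilbert space $H$. Here $k>0$, the operator $A$ is positive, $F$ is a nonlinear force, and $M(u_t)=G(u(t-\tau(u_t)))$ contains a lag $\tau\in[0,h]$ which depends on the history $u_t$. A typical example is a nonlinear plate lying on a foundation that reacts with a delay (see Section~\ref{s:ex}).

Theorem~5.1 of \cite{CR} asserts that \eqref{eq} has a smooth compact global attractor of finite fractal dimension if $F$ is subcritical, or if $F$ is critical and $k$ is large. Its proof adapts the quasi-stability method of Chueshov and Lasiecka \cite{CL08,CL10}. Global existence is established first. Dissipativity is then obtained from a Lyapunov functional with a double integral compensating the delay, under a restriction $h\le h_0$. Quasi-stability is proved twice: by variation of constants for subcritical $F$, and by a long chain of integrated multiplier inequalities for critical $F$. The conclusion relies on the Ceron--Lopes criterion, on an abstract dimension theorem applied in a space of short trajectories, and on regularity theorems from \cite{CL10}.

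The quasi-stability method has since been applied to suspension bridges with state-dependent delay \cite{WMS}. Its abstract part was clarified by Czaja and Sonner \cite{CS}. Following Pra\v z\'ak \cite{P}, they derive global and exponential attractors from a covering condition, which is implied by quasi-stability. This does not affect the estimates for \eqref{eq}, which make up most of the work in \cite{CR}.

Our approach is to reduce both of these estimates to the same scalar inequality,
\begin{equation}\label{hal}
V'(t)\le\kappa\Big(-2V(t)+\max_{[t-h,t]}V+b\Big).
\end{equation}
We use the multiplier $\dot u+\ga u$ with two values of $\ga$. For one solution we take $\ga=k/(2+2k^2)$. The hypotheses of \cite{CR} make the delay term small compared with the recent maximum of the energy. Hence we need no compensator, no bound on $h$ and no separate proof of global existence. For the difference of two solutions we take $\ga=k/2$. The dissipation is then exactly $k/2$ times the square of the full energy norm, so it absorbs any force whose Lipschitz constant is less than $k$. After that, a direct covering of the absorbing set gives the existence and the dimension of the attractor together.

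The tools themselves are known. The multiplier is classical for damped wave equations (see, e.g., \cite{T}), and our first value of $\ga$ is essentially that of \cite{CR}. Inequality \eqref{hal} goes back to Halanay \cite[p.~378]{H}. Inequalities of this kind are used to prove dissipativity of delayed ordinary and parabolic equations in \cite{LLJ,S}. The covering argument originates with Ladyzhenskaya \cite{L}, and we use it in the form found in \cite{CL08,CS}. Comparing a trajectory with its time shift to get smoothness is an idea from \cite{CL08,CL10}, also used in \cite{CR}. Our contribution is the reduction described in the previous paragraph. We include proofs of all these tools. Besides linear semigroup theory, we take for granted only the contraction principle, Gronwall's lemma, the Arzel\`a--Ascoli theorem, and the differentiability almost everywhere of Lipschitz functions from $\R$ into a Hilbert space.

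The main result is Theorem~\ref{th:main}, which contains all assertions of \cite[Theorem~5.1]{CR} and holds for every $h>0$. Section~\ref{s:wp} sets up the problem and the energy identity. Sections~\ref{s:dis} and~\ref{s:qs} contain the two applications of \eqref{hal}. The attractors are constructed in Section~\ref{s:attr}, and Section~\ref{s:ex} discusses examples.

\section{Local well-posedness and an energy identity}\label{s:wp}

Our hypotheses are those of \cite[Theorem~5.1]{CR}, and we introduce them as they are needed. We take $H$ to be real; in the complex case one uses real parts of scalar products.
\begin{itemize}
\item[{\bf (A1)}] \emph{The operator $A$ is self-adjoint, and $H$ has an orthonormal basis $\{e_j\}$ with $Ae_j=\mu_je_j$, where $0<\mu_1\le\mu_2\le\dots$ and $\mu_j\to\infty$.}
\end{itemize}
Write $\|u\|_\alpha=\|A^\alpha u\|$. The embedding $D(A^{1/2})\subset H$ is compact. For $0<\delta\le1/2$ and $\eps>0$, the inequalities of H\"older and Young give
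\begin{equation}\label{interp}
\|u\|_{1/2-\delta}\le\|u\|_{1/2}^{1-2\delta}\|u\|^{2\delta}\le\eps\|u\|_{1/2}+C_\eps\|u\|.
\end{equation}
Several hypotheses below involve an exponent $\delta>0$. They remain true when $\delta$ is decreased, so we may use a single $\delta\in(0,1/2]$.

Let $Y=D(A^{1/2})\times H$ with $\|(u;v)\|_Y^2=\|u\|_{1/2}^2+\|v\|^2$. For $T\ge0$ put
\[
W_T=C([-h,T];D(A^{1/2}))\cap C^1([-h,T];H),\qquad
|u|_{W_T}=\max_{[-h,T]}\|(u;\dot u)\|_Y .
\]
The phase space is $W=W_0$; its norm is equivalent to the one in \cite{CR}. For $u\in W_T$ the history $u_t(\theta)=u(t+\theta)$, $\theta\in[-h,0]$, is a continuous function of $t\in[0,T]$ with values in $W$.
\begin{itemize}
\item[{\bf (F1)}] \emph{The map $F:D(A^{1/2})\to H$ satisfies
$\|F(u)-F(v)\|\le L_F(\vr)\|u-v\|_{1/2}$ whenever $\|u\|_{1/2},\|v\|_{1/2}\le\vr$.}
\item[{\bf (M1)}] \emph{$M(\va)=G(\va(-\tau(\va)))$, where $G:H\to H$ is Lipschitz with constant $L_G$, and $\tau:W\to[0,h]$ satisfies
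\[
|\tau(\va)-\tau(\psi)|\le L_\tau(\vr)\max_{[-h,0]}\|\va-\psi\|_{1/2-\delta}
\quad\text{for } |\va|_W,|\psi|_W\le\vr .
\]}
\end{itemize}
If $|\va|_W\le\vr$, then $\va$ is $\vr$-Lipschitz with values in $H$. Hence, for $|\va|_W,|\psi|_W\le\vr$,
\begin{align}
\|M(\va)-M(\psi)\|&\le L_G\Big(\vr\,|\tau(\va)-\tau(\psi)|+\max_{[-h,0]}\|\va-\psi\|\Big)\notag\\
&\le C_\vr\max_{[-h,0]}\|\va-\psi\|_{1/2-\delta}.\label{Mlip}
\end{align}
The only other property of $M$ that we use is
\begin{equation}\label{Mgr}
\|M(\va)\|\le\|G(0)\|+L_G\max_{[-h,0]}\|\va\|.
\end{equation}

Let $\cA(u;v)=(-v;Au+kv)$ on $D(A)\times D(A^{1/2})$. Then $-\cA$ generates a contraction semigroup $e^{-t\cA}$ in $Y$.

\begin{definition}
Let $f\in C([0,T];H)$. A function $u\in W_T$ is a \emph{mild solution} of $\ddot u+k\dot u+Au=f$ if $U=(u;\dot u)$ satisfies
\begin{equation}\label{mild}
U(t)=e^{-t\cA}U(0)+\int_0^te^{-(t-s)\cA}(0;f(s))\,ds,\quad t\in[0,T].
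\end{equation}
It is a mild solution of \eqref{eq} if this holds with $f(t)=-F(u(t))-M(u_t)$.
\end{definition}

Projecting \eqref{mild} on $e_j$, we see that $y_j=(u,e_j)$ is a classical solution of
\begin{equation}\label{modes}
\ddot y_j+k\dot y_j+\mu_jy_j=(f,e_j)\quad\text{on }[0,T].
\end{equation}

\begin{proposition}[Local well-posedness]\label{pr:loc}
Assume (A1), (F1) and (M1). Each $\va\in W$ determines a unique mild solution of \eqref{eq} with $u_0=\va$, which can be continued as long as $|u_t|_W$ stays bounded. Two solutions with $|u^i|_{W_T}\le\vr$ satisfy
\begin{equation}\label{lip}
|u^1-u^2|_{W_T}\le e^{C_\vr T}|u^1_0-u^2_0|_W .
\end{equation}
\end{proposition}

\begin{proof}
By (F1) and \eqref{Mlip}, the map $\va\mapsto F(\va(0))+M(\va)$ is Lipschitz, and hence bounded, on balls of $W$. For $u\in W_T$ with $u_0=\va$, the right side of \eqref{mild} has the form $(v;\dot v)$. Setting $v=\va$ on $[-h,0]$ gives $v\in W_T$. For small $T$, depending only on a bound for $|\va|_W$, the map $u\mapsto v$ is a contraction of the set $\{u\in W_T:u_0=\va,\ |u|_{W_T}\le|\va|_W+1\}$ into itself. This gives existence and continuation. Subtracting two copies of \eqref{mild} and applying Gronwall's lemma to $t\mapsto|u^1-u^2|_{W_t}$ gives \eqref{lip} and uniqueness.
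\end{proof}

We next describe the potential part of $F$.
\begin{itemize}
\item[{\bf (F2)}] \emph{$F=\Pi'+F^*$, where $\Pi$ is a $C^1$ functional on $D(A^{1/2})$ and $F^*:D(A^{1/2})\to H$ is globally Lipschitz. Moreover $\Pi=\Pi_0+\Pi_1$, where $\Pi_0\ge0$ is bounded on bounded sets and, for each $\eps>0$,
\[
|\Pi_1(u)|\le\eps\big(\|u\|_{1/2}^2+\Pi_0(u)\big)+K_\eps .
\]}
\end{itemize}
The map $\Pi'=F-F^*$ is continuous from $D(A^{1/2})$ into $H$. For $u\in W_T$ we may therefore let $s\to0$ in
\[
\frac{\Pi(u(t+s))-\Pi(u(t))}s=\int_0^1\Big(\Pi'\big((1-\xi)u(t)+\xi u(t+s)\big),\frac{u(t+s)-u(t)}s\Big)d\xi ,
\]
which yields
\begin{equation}\label{chain}
\frac d{dt}\Pi(u)=(F(u)-F^*(u),\dot u).
\end{equation}

\begin{lemma}[Energy identity]\label{le:en}
Let $u\in W_T$ be a mild solution of $\ddot u+k\dot u+Au=f$, let $0<\ga\le k/2$, and put
\[
Q_\ga[u]=\tfrac12\|\dot u\|^2+\tfrac12\|u\|_{1/2}^2+\ga(u,\dot u)+\tfrac12\ga k\|u\|^2 .
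\]
Then on $[-h,T]$
\begin{equation}\label{Qeq}
\tfrac14\|\dot u\|^2+\tfrac12\|u\|_{1/2}^2\le Q_\ga[u]\le(1+\ga k/\mu_1)\|(u;\dot u)\|_Y^2 ,
\end{equation}
and on $[0,T]$
\begin{equation}\label{Qid}
\frac d{dt}Q_\ga[u]=-(k-\ga)\|\dot u\|^2-\ga\|u\|_{1/2}^2+(f,\dot u+\ga u).
\end{equation}
\end{lemma}

\begin{proof}
Since $\ga^2\le\ga k/2$, we have $\ga|(u,\dot u)|\le\frac14\|\dot u\|^2+\frac12\ga k\|u\|^2$. This gives \eqref{Qeq}. Multiply \eqref{modes} by $\dot y_j+\ga y_j$, integrate over $[0,t]$ and sum over $j$. By Parseval's identity and dominated convergence we obtain the integrated form of \eqref{Qid}. The right side of \eqref{Qid} is continuous, so we may differentiate.
\end{proof}

\section{Long-time estimates: dissipativity}\label{s:dis}

From now on we also use the following coercivity conditions.
\begin{itemize}
\item[{\bf (F3)}] \emph{There are $\eta\in[0,1)$ and $c_0,c_1>0$ such that, for all $u\in D(A^{1/2})$,}
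\begin{itemize}
\item[{\bf (a)}] $-(u,F(u))\le\eta\|u\|_{1/2}^2-c_0\Pi_0(u)+c_1$;
\item[{\bf (b)}] $\|u\|^2\le\eps\big(\|u\|_{1/2}^2+\Pi_0(u)\big)+C_\eps$ \emph{for each $\eps>0$};
\item[{\bf (c)}] $\|F^*(u)\|^2\le c_1\big(1+\|u\|_{1/2-\delta}^2\big)$.
\end{itemize}
\end{itemize}
The delay is handled, here and in the next section, by the following lemma.

\begin{lemma}[Halanay's inequality]\label{le:hal}
Let $V\ge0$ be continuous on $[-h,T]$. Suppose that on $(0,T]$ it is differentiable and satisfies \eqref{hal} with constants $\kappa>0$ and $b\ge0$. Then
\[
V(t)\le b+e^{-\lambda t}\max_{[-h,0]}V,\quad t\in[-h,T],
\]
where $\lambda>0$ depends only on $\kappa$ and $h$.
\end{lemma}

\begin{proof}
Choose $\lambda>0$ with $\lambda<\kappa(2-e^{\lambda h})$. Let $K>\max_{[-h,0]}V$ and $p(t)=b+Ke^{-\lambda t}$. Then $V<p$ on $[-h,0]$. At a first time $t>0$ with $V(t)=p(t)$ we would have
\[
p'(t)\le V'(t)\le\kappa\big(-2p(t)+p(t-h)+b\big)=-\kappa(2-e^{\lambda h})Ke^{-\lambda t}<p'(t).
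\]
So $V<p$ on $[-h,T]$, and it remains to let $K$ decrease to $\max_{[-h,0]}V$.
\end{proof}

\begin{proposition}[Dissipativity]\label{pr:dis}
Assume (A1), (F1)--(F3) and (M1). Then all solutions of \eqref{eq} are global, and $S_t\va=u_t$ is a semigroup of continuous maps of $W$. For each $k_0>0$ there is $R=R(k_0)$, independent of $k\ge k_0$ and $h>0$, such that the closed forward invariant set
\[
\cB=\{\va\in W:\ |S_t\va|_W\le R\ \text{ for all }t\ge0\}
\]
absorbs every bounded subset of $W$.
\end{proposition}

\begin{remark}
In \cite[Proposition~3.2]{CR} dissipativity is proved for $h\le h_0(k_0)$, and the proof of the attractor theorem there inherits this restriction. A long delay can indeed destabilize a linear oscillator \cite[Remark~3.3]{CR}, but a linear oscillator does not satisfy (F3)(b).
\end{remark}

\begin{proof}[Proof of Proposition~\ref{pr:dis}]
Take $\ga=k/(2+2k^2)$, so that
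\[
\ga\le k/2,\qquad \ga k\le1/2,\qquad 1/k\le2(1+k_0^{-2})\ga .
\]
The positive constants $a,b,C,C_\eps$ in this proof depend on $k_0$, but not on $k$, $h$ or the solution. For a solution $u\in W_T$ put
\[
V=Q_\ga[u]+\Pi(u)+K_{1/4}+1,\qquad E=1+\|\dot u\|^2+\|u\|_{1/2}^2+\Pi_0(u).
\]
By \eqref{Qeq} and (F2), we have $E/4\le V\le CE$ on $[-h,T]$. Adding \eqref{chain} and \eqref{Qid} gives
\[
V'=-(k-\ga)\|\dot u\|^2-\ga\big[\|u\|_{1/2}^2+(u,F(u))+(u,M(u_t))\big]-(F^*(u)+M(u_t),\dot u).
\]
The last scalar product is bounded in absolute value by $\frac k4\|\dot u\|^2+\frac1k\|F^*(u)+M(u_t)\|^2$, and $k-\ga-k/4\ge\ga/2$. Using first (F3)(a), and then (F3)(c) and \eqref{Mgr}, we obtain
\begin{align*}
\ga^{-1}V'&\le-\tfrac12\|\dot u\|^2-(1-\eta)\|u\|_{1/2}^2-c_0\Pi_0(u)\\
&\qquad+C\big(1+\|u\|^2+\|F^*(u)\|^2+\|M(u_t)\|^2\big)\\
&\le-2aV+C\Big(1+\max_{[t-h,t]}\|u\|_{1/2-\delta}^2\Big).
\end{align*}
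By \eqref{interp} and (F3)(b), we have $\|u\|_{1/2-\delta}^2\le\eps V+C_\eps$ on $[-h,T]$ for every $\eps>0$. The choice $\eps=a/C$ gives \eqref{hal} with $\kappa=a\ga$ and $b=C(1+C_\eps)/a$. By Lemma~\ref{le:hal},
\[
|u_t|_W^2\le4\max_{[t-h,t]}V\le4b+4e^{-\lambda(t-h)}\max_{[-h,0]}V .
\]
The last maximum is bounded when $\va$ ranges over a bounded set. By Proposition~\ref{pr:loc}, solutions are therefore global and each $S_t$ is Lipschitz on bounded sets. The absorption property holds with $R^2=4b+1$.
\end{proof}

\section{Long-time estimates: quasi-stability}\label{s:qs}

Fix $k_0>0$ and $k\ge k_0$, and let $R=R(k_0)$ and $\cB$ be as in Proposition~\ref{pr:dis}. Our last hypothesis is the following alternative.
\begin{itemize}
\item[{\bf (F4)}] \emph{One of two conditions holds:}
\begin{itemize}
\item[{\bf (a)}] \emph{$F$ is subcritical: $\|F(u)-F(v)\|\le C_\vr\|u-v\|_{1/2-\delta}$ whenever $\|u\|_{1/2},\|v\|_{1/2}\le\vr$;}
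\item[{\bf (b)}] \emph{the damping is large: $k>L_F(R)$.}
\end{itemize}
\end{itemize}
Since $R$ does not depend on $k$, condition (b) holds for all sufficiently large $k$. It is an explicit form of the assumption made in \cite{CR} for critical $F$. In case (a) every $k>0$ is allowed, since $k_0$ is arbitrary.

\begin{theorem}[Quasi-stability]\label{th:qs}
Assume (A1), (F1)--(F4) and (M1). There are $C_*,\omega>0$ such that the difference $z=u^1-u^2$ of any two solutions starting in $\cB$ satisfies
\begin{equation}\label{qs}
|z_T|_W\le C_*e^{-\omega T}|z_0|_W+C_*\max_{[-h,T]}\|z\|\quad\text{for all }T>0 .
\end{equation}
\end{theorem}

\begin{proof}
Constants may now depend on $k$, $h$ and $R$, but not on $T$ or the solutions. Put $\ell=0$ in case (F4)(a) and $\ell=L_F(R)$ in case (F4)(b), so that $\ell<k$. By \eqref{Mlip}, $z$ is a mild solution of $\ddot z+k\dot z+Az=f$ with
\[
\|f(t)\|\le\ell\|z(t)\|_{1/2}+Cm(t),\qquad m(t)=\max_{[t-h,t]}\|z\|_{1/2-\delta}.
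\]
In particular $\|f(t)\|\le C|z_t|_W$. Also $\|z(t)\|\le Cm(t)$. Let $Z=(z;\dot z)$ and $V=Q_{k/2}[z]$. Since $\|z\|_{1/2}\|\dot z\|\le\frac12\|Z\|_Y^2$, identity \eqref{Qid} gives
\[
V'=-\frac k2\|Z\|_Y^2+(f,\dot z)+\frac k2(f,z)\le-\frac{k-\ell}2\|Z\|_Y^2+Cm(t)|z_t|_W .
\]
By \eqref{Qeq}, the first term on the right is at most $-2\kappa V$ for some $\kappa>0$. By \eqref{interp}, Young's inequality and \eqref{Qeq}, for $t\le T$ the second term is at most
\[
\frac\kappa4|z_t|_W^2+C\max_{[t-h,t]}\|z\|^2\le\kappa\max_{[t-h,t]}V+C\max_{[-h,T]}\|z\|^2 .
\]
Thus \eqref{hal} holds on $(0,T]$ with $b=C\kappa^{-1}\max_{[-h,T]}\|z\|^2$. Lemma~\ref{le:hal} and \eqref{Qeq} give
$|z_T|_W^2\le4b+Ce^{-\lambda(T-h)}|z_0|_W^2$, which implies \eqref{qs} with $\omega=\lambda/2$.
\end{proof}

\section{Global and exponential attractors}\label{s:attr}

A \emph{global attractor} is a closed bounded set $\fA\subset W$ such that $S_t\fA=\fA$ for all $t\ge0$ and $\sup_{\va\in D}\operatorname{dist}_W(S_t\va,\fA)\to0$ as $t\to\infty$ for each bounded set $D$. The \emph{fractal dimension} of a compact set is $\limsup_{\eps\to0}\log N_\eps/\log(1/\eps)$, where $N_\eps$ is the least number of sets of diameter at most $\eps$ that cover it. A \emph{full trajectory} in $\fA$ is a function $u$ on $\R$ with $u_s\in\fA$ and $S_tu_s=u_{s+t}$ for all $s\in\R$ and $t\ge0$.

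\begin{theorem}[Global attractor]\label{th:main}
Assume (A1), (F1)--(F4) and (M1), with any $h>0$. Then $(S_t,W)$ has a compact global attractor $\fA$ of finite fractal dimension. Every full trajectory $u$ in $\fA$ belongs to
\[
C(\R;D(A))\cap C^1(\R;D(A^{1/2}))\cap C^2(\R;H),
\]
satisfies \eqref{eq} in $H$ for all $t\in\R$, and obeys
\begin{equation}\label{reg}
\|\ddot u(t)\|+\|A^{1/2}\dot u(t)\|+\|Au(t)\|\le R_*,\quad t\in\R,
\end{equation}
with $R_*$ independent of $u$. In particular, $\fA$ is bounded in
\[
C([-h,0];D(A))\cap C^1([-h,0];D(A^{1/2}))\cap C^2([-h,0];H),
\]
and each $\va\in\fA$ satisfies $\ddot\va(0)+k\dot\va(0)+A\va(0)+F(\va(0))+M(\va)=0$.
\end{theorem}

\begin{remark}
In \cite{CR} the last assertion is obtained under the additional hypotheses of \cite[Corollary~2.6]{CR}, namely a stronger Lipschitz condition on $M$ and differentiability of $F$. They are not needed here.
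\end{remark}

Both compactness and finite dimension come from the following lemma.

\begin{lemma}\label{le:cov}
There are $T\ge h$ and $N\in\mathbb N$ such that, for every $n\ge0$, the set $S_{nT}\cB$ is a union of at most $N^n$ sets of diameter at most $2^{1-n}R$.
\end{lemma}

\begin{proof}
Fix $T\ge h$ with $C_*e^{-\omega T}\le1/4$. Let $\mathcal K=\{w\in W_T:|w|_{W_T}\le e^{C_RT}\}$, with $C_R$ from \eqref{lip}. The functions in $\mathcal K$ are uniformly Lipschitz in $H$ and take values in a fixed compact subset of $H$. By the Arzel\`a--Ascoli theorem, $\mathcal K$ splits into finitely many sets $\mathcal K_1,\dots,\mathcal K_N$ of diameter at most $1/(4C_*)$ in $C([-h,T];H)$.

Let $D\subset\cB$ have diameter at most $d$, where $d>0$, and fix $\psi\in D$. Write $u^\va$ for the solution on $[-h,T]$ with initial function $\va$. By \eqref{lip}, $D$ is the union of the sets
\[
D_i=\{\va\in D:\ (u^\va-u^\psi)/d\in\mathcal K_i\},\quad i=1,\dots,N .
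\]
By \eqref{qs}, the set $S_TD_i\subset\cB$ has diameter at most $d/4+d/4=d/2$. The lemma follows by induction, starting from $D=\cB$ and $d=2R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Existence and dimension.} The sets $S_t\cB$ decrease as $t$ grows. Put
\[
\fA=\bigcap_{n\ge0}\overline{S_{nT}\cB}\subset\cB .
\]
By Lemma~\ref{le:cov}, this closed set is totally bounded, hence compact, and its fractal dimension is at most $\log_2N$. Moreover:
\begin{itemize}
\item[$(*)$] if $\{\va^j\}$ is bounded and $t_j\to\infty$, then a subsequence of $S_{t_j}\va^j$ converges to a point of $\fA$.
\end{itemize}
Indeed, for each $n$ all but finitely many terms lie in $S_{nT}\cB$. So the sequence is totally bounded, and its limit points belong to $\fA$.

By $(*)$, the set $\fA$ is nonempty and attracts bounded sets. The continuity of $S_t$ gives $S_t\fA\subset\fA$. Conversely, any $\va\in\fA$ is the limit of a sequence $S_{nT}\va^n$ with $\va^n\in\cB$. By $(*)$, a subsequence of $S_{nT-t}\va^n$ converges to some $\psi\in\fA$, and then $S_t\psi=\va$. Thus $\fA$ is the global attractor.

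\emph{Regularity.} Let $u$ be a full trajectory in $\fA$ and let $s\in\R$. The difference $z=u(\cdot+s)-u$ satisfies $\|z\|\le R|s|$ on $\R$. Apply \eqref{qs} with initial time $t-T$ and let $T\to\infty$. We get
\begin{equation}\label{shift}
|u_{t+s}-u_t|_W\le C_*R|s|,\quad t,s\in\R .
\end{equation}
Put $f(t)=-F(u(t))-M(u_t)$. By \eqref{shift}, (F1) and \eqref{Mlip}, the functions $U=(u;\dot u):\R\to Y$ and $f:\R\to H$ are Lipschitz, and hence differentiable almost everywhere. Let $r$ be a point where $U'(r)$ exists. For $t\ge r$ and $s\in\R$, formula \eqref{mild} gives
\[
U(t+s)=e^{-(t-r)\cA}U(r+s)+\int_r^te^{-(t-\xi)\cA}(0;f(\xi+s))\,d\xi .
\]
By dominated convergence the right side is differentiable at $s=0$, and
\[
U'(t)=e^{-(t-r)\cA}U'(r)+\int_r^te^{-(t-\xi)\cA}(0;f'(\xi))\,d\xi .
\]
This expression is continuous in $t$, and $r$ can be taken arbitrarily negative. Hence $U\in C^1(\R;Y)$, and $\|U'\|_Y\le C_*R$ by \eqref{shift}. Now \eqref{modes} shows that $u(t)\in D(A)$ and $Au=f-\ddot u-k\dot u$. The right side is continuous in $H$ and bounded independently of $u$. This proves \eqref{reg} and the other claims about $u$. The last assertion follows because, by invariance, every $\va\in\fA$ equals $u_0$ for some full trajectory $u$ in $\fA$.
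\end{proof}

The same covering also yields \cite[Theorem~5.4]{CR}, by the usual construction of adding the orbits of finite nets (cf.\ \cite{EFNT,CS}). For $\sigma>0$ let $\mathcal W^\sigma$ be the completion of $W$ in the norm $\max_{[-h,0]}\big(\|\va\|_{1/2-\sigma}+\|\dot\va\|_{-\sigma}\big)$.

\begin{theorem}[Exponential attractor]\label{th:exp}
Under the hypotheses of Theorem~\ref{th:main} there is a compact forward invariant set $\fA_{\exp}\subset W$ which attracts bounded sets exponentially in $W$ and has finite fractal dimension in $\mathcal W^\sigma$ for every $\sigma>0$.
\end{theorem}

\begin{proof}
Form $E_n\subset S_{nT}\cB$ by choosing one point from each nonempty set in Lemma~\ref{le:cov}, and put
\[
\fA_{\exp}=\fA\cup\{S_t\va:\ t\ge0,\ \va\in E_n,\ n\ge1\}.
\]
This set is forward invariant. For $t\ge nT$ the set $S_t\cB$ lies within distance $2^{1-n}R$ of $E_n$, which gives exponential attraction. To check compactness, consider a sequence $S_{t_j}\va^j$ with $\va^j\in E_{n_j}$. If $t_j+n_jT$ is unbounded, the sequence has a limit point in $\fA$ by $(*)$. Otherwise it lies on finitely many compact arcs contained in $\fA_{\exp}$.

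By \eqref{modes}, solutions starting in $\cB$ satisfy $\|\dot u\|+\|\ddot u\|_{-1/2}\le C$ for $t\ge0$. As $T\ge h$, the orbits of points of $S_T\cB$ are uniformly Lipschitz in $\mathcal W^{1/2}$. For each $m\ge1$, the set $\fA_{\exp}$ lies in the union of $S_{mT}\cB$ and the arcs $\{S_t\va:0\le t\le mT\}$ with $\va\in E_1\cup\dots\cup E_m$. It is therefore covered by at most $Cm^2(2N)^m$ subsets of $\cB$ of diameter at most $C2^{-m}$ in $\mathcal W^{1/2}$. For $\sigma\le1/2$, inequality \eqref{interp}, applied to $\va$ and $A^{-1/2}\dot\va$, bounds their diameters in $\mathcal W^\sigma$ by $C2^{-2\sigma m}$. So the dimension in $\mathcal W^\sigma$ is at most $(2\sigma)^{-1}\log_2(2N)$. For $\sigma>1/2$ the norm is weaker than that of $\mathcal W^{1/2}$.
\end{proof}

\section{Examples}\label{s:ex}

Theorems~\ref{th:main} and~\ref{th:exp} apply, with any $h>0$, to the plate and wave models of \cite[Section~6]{CR}. We illustrate the hypotheses on the clamped Berger plate in a smooth bounded domain $\Omega\subset\R^2$:
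\[
\partial_{tt}u+k\partial_tu+\Delta^2u+\big(\beta-\|\nabla u\|^2\big)\Delta u+\alpha\,u(t-\tau(u_t))=q .
\]
Here $\alpha,\beta\in\R$, $q\in H=L_2(\Omega)$, $A=\Delta^2$ and $D(A^{1/2})=H_0^2(\Omega)$. Take
\[
F^*=0,\qquad \Pi_0(u)=\tfrac14\|\nabla u\|^4,\qquad \Pi_1(u)=-\tfrac\beta2\|\nabla u\|^2-(q,u).
\]
Condition (F1) is immediate. Conditions (F2) and (F3) follow from
\[
(u,F(u))=4\Pi_0(u)-\beta\|\nabla u\|^2-(q,u),\qquad \|u\|^2+\|\nabla u\|^2\le\eps\Pi_0(u)+C_\eps .
\]
Let $\tau(\va)=g(\va(0,x_0))$, where $x_0\in\Omega$ and $g:\R\to[0,h]$ is Lipschitz. Then (M1) holds, since $D(A^{1/2-\delta})\subset C(\overline\Omega)$ for $\delta<1/4$. Hence both attractors exist as soon as $k>\max\{1,L_F(R(1))\}$, and this threshold does not depend on $h$ or $g$.

\end{document}
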